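\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\inj}{inj}
\newcommand{\chinj}{\chi'_{\inj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Sharp bounds for injective edge colorings \\ of degenerate graphs and graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An edge coloring of a graph $G$ is \emph{injective} if every color class is an induced star forest, and $\chinj(G)$ is the least number of colors in such a coloring. Bradshaw, Clow, and Xu proved that $\chinj(G)=O(d^3\log\Delta)$ for $d$-degenerate graphs of maximum degree $\Delta$, and that $\chinj(G)\le(3+o(1))g$ for graphs of Euler genus $g$. We give sharp forms of both bounds. First, we show that for all $2\le d\le\Delta$, the largest value of $\chinj(G)$ over $d$-degenerate graphs of maximum degree at most $\Delta$ is $\Theta(d^2+d\log\Delta)$. Second, we show that the largest value over graphs of Euler genus at most $g$ is $\binom{H(g)}2+O(1)$, where $H(g)$ is the Heawood number. This value equals $\binom{H(g)}2$ for almost all $g$, but exceeds it for infinitely many $g$.
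\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Degenerate graphs}
Two distinct edges of a graph $G$ \emph{conflict} if some third edge joins an endpoint of one to an endpoint of the other. An edge coloring is \emph{injective} if conflicting edges get different colors, or equivalently, if each color class is an induced star forest. The fewest colors that such a coloring can use is the \emph{injective chromatic index} $\chinj(G)$. The parameter is due to Cardoso, Cerdeira, Cruz, and Dominic \cite{Cardoso} and, under the name \emph{induced star arboricity}, to Axenovich, D\"orr, Rollin, and Ueckerdt \cite{Axenovich}.

Any two edges of a clique conflict, so $\chinj(K_n)=\binom n2$. Ferdjallah, Kerdjoudj, and Raspaud \cite{FKR} gave the bound $2(\Delta-1)^2$ for graphs of maximum degree $\Delta\ge3$, and Tian and Wang \cite{TW} recently lowered it by $\Delta-3$. Sparser graphs need far fewer colors. Kostochka, Raspaud, and Xu \cite{KRX} proved a bound of $O(\chi\Delta\log\Delta)$ for graphs of chromatic number $\chi$, and Miao, Song, and Yu \cite{MSY} proved a bound of $O(d\Delta)$ for $d$-degenerate graphs. Bradshaw, Clow, and Xu then made the dependence on $\Delta$ logarithmic.

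\begin{theorem}[\cite{BCX}]\label{thm:BCXdeg}
Every $d$-degenerate graph $G$ of maximum degree $\Delta\ge 3$ satisfies $\chinj(G)=O(d^3\log\Delta)$.
\end{theorem}

They also showed that subdivided cliques, which are $2$-degenerate, need $\Omega(\log\Delta)$ colors. Together with $K_{d+1}$, this gives a lower bound of order $d^2+\log\Delta$. To our knowledge, these were the best available estimates.

\subsection{Background: Graphs on surfaces}
The \emph{Heawood number}
\[H(g)=\left\lfloor \frac{7+\sqrt{1+24g}}2\right\rfloor\]
is the largest integer $H$ with $(H-3)(H-4)\le 6g$. By the Map Color Theorem \cite{Ringel}, it is the order of the largest clique of Euler genus at most $g$. This clique has $3g+\Theta(\sqrt g)$ edges, so the leading term of the following bound is correct.

\begin{theorem}[\cite{BCX}]\label{thm:BCXg}
Every graph $G$ of Euler genus $g$ satisfies $\chinj(G)\le(3+o(1))g$.
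\end{theorem}

The proof in \cite{BCX} has an error term of order $g/\log g$. The same paper applies injective colorings to the oriented chromatic number of surfaces. That bound has since been improved by Clow \cite{Clow}, and we do not consider it here.

\subsection{Our results}
Let $I(d,\Delta)$ be the maximum of $\chinj(G)$ over $d$-degenerate graphs of maximum degree at most $\Delta$. In Section \ref{sec:deg}, we find its order of magnitude in the whole range of the parameters.

\begin{theorem}\label{thm:deg}
There are absolute constants $c,C>0$ such that for all integers $2\le d\le\Delta$,
\[c\,(d^2+d\log\Delta)\le I(d,\Delta)\le C\,(d^2+d\log\Delta).\]
\end{theorem}

The case $d=1$ is excluded because three colors suffice for a forest \cite{Cardoso}. Theorem \ref{thm:deg} improves both the upper and the lower bound on $I(d,\Delta)$. It shows, for example, that a $d$-degenerate graph needs only a constant factor more colors than $K_{d+1}$ as long as its degrees are $2^{O(d)}$.

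Let $J(g)$ be the maximum of $\chinj(G)$ over graphs of Euler genus at most $g$. In Section \ref{sec:gen}, we reduce the error term in Theorem \ref{thm:BCXg} to a constant, and usually to zero.

\begin{theorem}\label{thm:gen}
There is an absolute constant $C\in\mathbb N$ such that for all $g\ge0$,
\[\binom{H(g)}2\le J(g)\le\binom{H(g)}2+C.\]
Furthermore, $J(g)=\binom{H(g)}2$ whenever $H(g+C)=H(g)$.
\end{theorem}

The last condition holds for all but $O(\sqrt N)$ of the integers $g\le N$. Some condition is necessary, as Proposition \ref{prop:excess} shows that $J(g)>\binom{H(g)}2$ for infinitely many $g$.

\subsection{Notation and preliminaries}\label{sec:prelim}
Graphs are finite and simple, logarithms have base $2$, and $[n]=\{1,\dots,n\}$. Constants in asymptotic notation are absolute. We call a set of edges of $G$ \emph{$t$-colorable} if it can be colored with $t$ colors so that edges which conflict in $G$ get different colors.

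Given a linear order on $V(G)$, we orient each edge toward its earlier endpoint, and we write $xa$ for the arc with \emph{tail} $x$ and \emph{head} $a$. We order the arcs by their tails, breaking ties arbitrarily. We write $N^+(v)$ for the set of out-neighbors of $v$, and $A^+(X)$ for the set of arcs with tail in $X$. For an arc $e=xa$, we let
\[Z(e)=\bigl(N^+(x)\cup N^+(a)\bigr)\setminus\{a\}.\]
All vertices of $Z(e)$ precede $x$.

\begin{lemma}\label{lem:Z}
If two arcs conflict, then they can be named $e$ and $f$ so that $f$ has an endpoint in $Z(e)$.
\end{lemma}
\begin{proof}
Let $uv$ be a third arc joining them, and name them so that $u$ is an endpoint of $e=xa$ and $v$ is an endpoint of $f$. Then $v\in N^+(x)\cup N^+(a)$, and $v\ne a$ because $uv\ne e$.
\end{proof}

We use the Lov\'asz Local Lemma in the following form.

\begin{lemma}[\cite{LLL}]\label{lem:LLL}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $D\ge1$ of the others. If $4pD\le1$, then with positive probability none of them occurs.
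\end{lemma}

\section{Degenerate graphs}\label{sec:deg}

In this section we prove Theorem \ref{thm:deg}, starting with the upper bound. As in \cite{KRX} and \cite{BCX}, each color is tied to a random set of heads of density about $1/d$. The difficulty is that an arc may also conflict with about $d^2$ earlier arcs through their tails. We therefore color in stages with geometrically decreasing palettes, and each stage makes the uncolored arcs four times sparser. The later stages are too small for the Local Lemma to force this everywhere. Instead, we set aside the offending arcs and show that, near any given arc, they have few distinct heads. This lets us color them all in one last step.

Let $G$ be a $d$-degenerate graph of maximum degree at most $\Delta$, where $\Delta\ge2$. Order $V(G)$ so that all out-degrees are at most $d$. For an arc $e=xa$, define
\[\Gamma(e)=A^+(Z(e)),\qquad \Gamma_0(e)=\{f\in\Gamma(e): f\text{ has head }a\}.\]
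Then $|Z(e)|\le2d$ and $|\Gamma(e)|\le2d^2$, and every arc of $\Gamma(e)$ precedes $e$. Since the orientation is acyclic, each arc of $\Gamma_0(e)$ has its tail in $N^+(x)$, and so $|\Gamma_0(e)|\le d$.

All of our colorings come from a labeling $h:V(G)\times[m]\to[q]$. We call the elements of $[m]$ \emph{rows}, and we say that row $r$ \emph{separates} a vertex $a$ from a set $Y$ if $h(v,r)\ne h(a,r)$ for all $v\in Y$. An arc with head $a$ that is placed in row $r$ gets the color $(r,h(a,r))$.

\begin{lemma}\label{lem:valid}
Suppose that some arcs are placed in rows. If for each placed arc $e$, its row separates its head from $Z(e)$, and no placed arc of $\Gamma(e)$ has the color of $e$, then conflicting placed arcs have different colors.
\end{lemma}
\begin{proof}
Name two conflicting placed arcs $e,f$ as in Lemma \ref{lem:Z}. If the tail of $f$ is in $Z(e)$, then $f\in\Gamma(e)$. If the head of $f$ is in $Z(e)$, then either the two rows differ or the two heads have different labels in the common row.
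\end{proof}

We say that a set $U$ of arcs is \emph{$k$-sparse} if each vertex is the tail of at most $k$ arcs of $U$, and $|\Gamma_0(e)\cap U|\le k$ for each $e\in U$. The set of all arcs is $d$-sparse.

For a positive integer $k$ and a $k$-sparse set $U$, a \emph{$k$-trial} is the following experiment.
\begin{quote}
Choose all values of $h:V(G)\times[144k]\to[108d]$ and $\rho:U\to[144k]$ independently and uniformly. Each arc $e=xa\in U$ \emph{proposes} the color $(\rho(e),h(a,\rho(e)))$. It \emph{succeeds} if row $\rho(e)$ separates $a$ from $Z(e)$ and no arc of $\Gamma(e)\cap U$ proposes the same color. Otherwise it \emph{fails}.
\end{quote}
By Lemma \ref{lem:valid}, conflicting successful arcs propose different colors. Failures are not independent, but the next lemma is an adequate substitute.

\begin{lemma}\label{lem:trial}
Let $U$ be $k$-sparse, and let $F\subseteq U$ contain at most $k$ arcs with any given head. In a $k$-trial, the probability that all arcs of $F$ fail is at most $2^{-|F|}$.
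\end{lemma}
\begin{proof}
Call a row $r$ \emph{crowded} for $e=xa\in F$ if $r=\rho(f)$ holds for
\begin{itemize}
\item some $f\in\Gamma_0(e)\cap U$, or
\item some $f\in F$ that precedes $e$ and has head $a$, or
\item more than $d$ arcs $f\in\Gamma(e)\cap U$.
\end{itemize}
Since $|\Gamma(e)\cap U|\le2dk$, at most $k+k+2k$ rows are crowded for $e$. These rows are determined by the values of $\rho$ on arcs that precede $e$. Say that $e$ has \emph{type $0$} if $\rho(e)$ is crowded for $e$. Revealing $\rho$ in the order of the arcs shows that all arcs of a given set $F_0\subseteq F$ have type $0$ with probability at most $36^{-|F_0|}$.

Now condition on $\rho$. For an arc $e=xa\in F$ not of type $0$, let $Y(e)$ consist of $Z(e)$ and the heads of the arcs $f\in\Gamma(e)\cap U$ with $\rho(f)=\rho(e)$. Then $a\notin Y(e)$ and $|Y(e)|\le3d$. If $e$ fails, then $h(v,\rho(e))=h(a,\rho(e))$ for some $v\in Y(e)$. Say that $e$ has \emph{type $1$} if some such $v$ precedes $a$, and \emph{type $2$} if some such $v$ follows $a$.

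The pairs $(a,\rho(e))$ are distinct for distinct arcs of $F$ not of type $0$. Hence, revealing $h$ one vertex at a time in increasing order shows that all arcs of a given set $F_1$ have type $1$ with conditional probability at most $(3d/108d)^{|F_1|}=36^{-|F_1|}$. Revealing $h$ in decreasing order gives the same bound for type $2$.

If all arcs of $F$ fail, then there is a partition $F=F_0\cup F_1\cup F_2$ in which every arc of $F_i$ has type $i$. For each of the $3^{|F|}$ partitions, this has probability at most
\[36^{-|F_0|-\max\{|F_1|,|F_2|\}}\le6^{-|F|}.\qedhere\]
\end{proof}

The following lemma carries out one stage. The set $S$ consists of the arcs that are set aside.

\begin{lemma}\label{lem:stage}
Let $M,L,s$ be positive integers with
\[s\ge16,\qquad sM\ge16\log(4d^2),\qquad sML\ge96\log\Delta.\]
Every $M$-sparse set $U$ has a partition $U=U^\circ\cup U'\cup S$ such that
\begin{enumerate}
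\item $U^\circ$ is $O(ds(M+L))$-colorable;
\item $U'$ is $(M/4)$-sparse;
\item for every arc $e$ of $G$, the arcs of $\Gamma(e)\cap S$ have at most $2ML$ distinct heads.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k=\max\{M,L\}$, and run $s$ independent $k$-trials on $U$ with disjoint sets of colors. Let $U^\circ$ be the set of arcs that succeed at least once. Giving each of them its first successful proposal proves (1).

Let $U^*=U\setminus U^\circ$. Call a vertex \emph{heavy} if it is the tail of more than $M/4$ arcs of $U^*$, and call an arc $f\in U^*$ \emph{heavy} if $|\Gamma_0(f)\cap U^*|>M/4$. Let $S$ be the set of arcs of $U^*$ that are heavy or have a heavy tail, and let $U'=U^*\setminus S$. Then (2) holds.

For each arc $e$ of $G$, let $B_e$ be the event that $Z(e)$ contains $L$ heavy vertices or $\Gamma(e)$ contains $L$ heavy arcs with distinct heads. If $B_e$ does not occur, then the arcs of $\Gamma(e)\cap S$ have at most $LM+L\le2ML$ distinct heads. It is therefore enough to avoid all events $B_e$.

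There are at most $(4d^2)^L$ ways to choose either $L$ vertices $y\in Z(e)$ or $L$ arcs $f\in\Gamma(e)\cap U$ with distinct heads. Fix one choice. It determines $L$ pairwise disjoint sets, namely the sets $A^+(\{y\})\cap U$ or the sets $\Gamma_0(f)\cap U$, each of size at most $M$. Their union $T$ has at most $L$ arcs with any given head in the first case, and at most $M$ in the second. If all chosen vertices or arcs are heavy, then some set $F\subseteq T$ of at least $ML/4$ arcs fails in all $s$ trials. There are at most $2^{ML}$ choices for $F$, so Lemma \ref{lem:trial} gives
\[\Pr(B_e)\le(4d^2)^L\,2^{ML}\,2^{-sML/4}\le2^{-sML/8}\le\Delta^{-12}.\]

Regard the random values $h(v,r)$ and $\rho(f)$ as located at $v$ and at the tail of $f$. The event $B_e$ is determined by the outcomes of arcs whose endpoints are both within distance $2$ of $e$, and hence by values located within distance $4$ of $e$. At most $2\Delta^8\cdot\Delta\le\Delta^{10}$ arcs have an endpoint within distance $8$ of $e$, and $B_e$ is mutually independent of the events of all other arcs. As $4\Delta^{-2}\le1$, Lemma \ref{lem:LLL} completes the proof.
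\end{proof}

Next, we color the arcs that have been set aside.

\begin{lemma}\label{lem:finish}
Let $S$ be a set of arcs such that for each $e\in S$, the arcs of $\Gamma(e)\cap S$ have at most $4d$ distinct heads. Then $S$ is $O(d^2+d\log\Delta)$-colorable.
\end{lemma}
\begin{proof}
For $e=xa\in S$, let $Y(e)$ consist of $Z(e)$ and the heads other than $a$ of the arcs in $\Gamma(e)\cap S$. Thus $|Y(e)|\le6d$. Let $m=2d+12\lceil\log\Delta\rceil$, and choose $h:V(G)\times[m]\to[96d]$ uniformly at random. Call a row \emph{good} for $e$ if it separates $a$ from $Y(e)$. The rows are independent, and each is good with probability at least $15/16$. So at most $m/2$ rows are good for $e$ with probability at most $2^m16^{-m/2}\le\Delta^{-12}$. This event depends only on labels within distance $2$ of $e$. By Lemma \ref{lem:LLL}, applied as above, we may fix $h$ so that every arc of $S$ has more than $m/2\ge d$ good rows.

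Go through $S$ in order, and place each arc $e$ in a good row that contains no arc of $\Gamma_0(e)$. This is possible since $|\Gamma_0(e)|\le d$. No other arc of $\Gamma(e)\cap S$ has the color of $e$ either, since its head is in $Y(e)$. Now Lemma \ref{lem:valid} shows that $S$ is $96dm$-colorable.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:deg}]
The lemmas above do not require $d\le\Delta$. After increasing $d$ by a factor of less than $4$, we may thus assume that $d=4^n$. Let $s_0=96\lceil(\log\Delta)/d\rceil$, and for $0\le i\le n$, let
\[M_i=d/4^i,\qquad L_i=2^i,\qquad s_i=2^is_0.\]
These values satisfy the hypotheses of Lemma \ref{lem:stage}. Indeed, $s_iM_iL_i=s_0d\ge96\log\Delta$, and $s_iM_i\ge96\cdot2^n\ge32+64n=16\log(4d^2)$.

Let $U_0$ be the set of all arcs. For $i=0,\dots,n$, apply Lemma \ref{lem:stage} to the $M_i$-sparse set $U_i$ to get a partition $U_i=U_i^\circ\cup U_{i+1}\cup S_i$. The last set $U_{n+1}$ is $(1/4)$-sparse and hence empty. Using disjoint sets of colors, we can color $U_0^\circ,\dots,U_n^\circ$ with
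\[O\Bigl(\sum_{i=0}^n ds_i(M_i+L_i)\Bigr)=O\Bigl(ds_0\sum_{i=0}^n(2^{-i}d+4^i)\Bigr)=O(d^2s_0)=O(d^2+d\log\Delta)\]
colors. The remaining arcs form the set $S=S_0\cup\dots\cup S_n$. For every arc $e$, the arcs of $\Gamma(e)\cap S$ have at most $\sum_i2M_iL_i<4d$ distinct heads. Hence Lemma \ref{lem:finish} colors $S$ with $O(d^2+d\log\Delta)$ further colors.
\end{proof}

For the lower bound, we need a covering inequality for random sets. A bound of this form is due to Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST}, and we claim no novelty for it or for its proof.

\begin{lemma}\label{lem:cover}
If $A_0,\dots,A_r$ are independent, identically distributed random subsets of $[t]$, where $r\ge1$, then $\Pr(A_0\subseteq A_1\cup\dots\cup A_r)\ge2^{-t/r}$.
\end{lemma}
\begin{proof}
For $T\subseteq[t]$, let $\pi(T)=\Pr(A_1\cup\dots\cup A_r=T)$. Then $\pi(T)\le\Pr(A_0\subseteq T)^r$. By convexity, the probability in question is
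\[\sum_T\pi(T)\Pr(A_0\subseteq T)\ge\sum_T\pi(T)^{1+1/r}\ge2^{-t/r}.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:lower}
For all integers $d\ge2$ and $p\ge1$, there is a bipartite $d$-degenerate graph $G$ of maximum degree at most $8d^316^p$ with $\chinj(G)>(d-1)p$.
\end{proposition}
\begin{proof}
Let $r=d-1$, $t=rp$, $n=r2^{p+1}$, and $m=tn2^{p+1}$. Say that a tuple $(b_0,\dots,b_r)\in[n]^{r+1}$ is \emph{proper} if $b_0\notin\{b_1,\dots,b_r\}$. It \emph{defeats} a map $A:[n]\to2^{[t]}$ if it is proper and $A(b_0)\subseteq A(b_1)\cup\dots\cup A(b_r)$.

By Lemma \ref{lem:cover}, a uniformly random tuple defeats a given map with probability at least $2^{-p}-r/n=2^{-p-1}$. Thus the probability that none of $m$ independent random tuples defeats it is at most $\exp(-tn)<2^{-tn}$. There are $2^{tn}$ maps, so some family of at most $m$ proper tuples defeats all of them.

Form $G$ from the independent set $[n]$ by adding, for each tuple of this family, $t+1$ new vertices adjacent to all of its entries. The new vertices have degree at most $d$, so $G$ is bipartite and $d$-degenerate. The vertices of $[n]$ have degree at most $m(t+1)\le8r^3p^24^p\le8d^316^p$.

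Suppose that $G$ has an injective coloring with colors in $[t]$, and let $A(b)$ be the set of colors at $b\in[n]$. Take a tuple of the family that defeats $A$. Among its $t+1$ new vertices, there are two, say $x$ and $x'$, such that $xb_0$ and $x'b_0$ have the same color. This color also appears on an edge $yb_i$ with $i\ge1$, and by symmetry $y\ne x$. Then $xb_i$ is a third edge joining $xb_0$ to $yb_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:deg}]
The clique $K_{d+1}$ gives $I(d,\Delta)>d^2/2$, which suffices if $\log\Delta<10d$. Otherwise, let $p=\lfloor(\log\Delta-3d)/4\rfloor$, so that $p\ge(\log\Delta)/8$. Since $8d^3\le2^{3d}$, Proposition \ref{prop:lower} gives $I(d,\Delta)>(d-1)p\ge(d\log\Delta)/16$. Together with the bound $d^2/2$, this proves the claim.
\end{proof}

\section{Graphs of bounded genus}\label{sec:gen}

In this section we prove Theorem \ref{thm:gen}. We first show that a graph which needs $3g$ colors contains a clique of nearly the largest possible order. We then color the rest of the graph by reusing the colors of that clique.

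We write $H=H(g)$ and use the following standard facts \cite{MT}. A graph with $n\ge3$ vertices and Euler genus at most $g$ has at most $3n+3g-6$ edges, and it has no $K_{H+1}$ minor. Euler genus is additive over components. Finally, for $g\ge1$, a graph of Euler genus at most $g$ is $H$-colorable, and it is $(H-1)$-colorable unless it contains $K_H$. The last statement is Dirac's map color theorem \cite{Dirac,AH}. We also borrow one lemma from Bradshaw, Clow, and Xu.

\begin{lemma}[{\cite[Lemma 3.4]{BCX}}]\label{lem:rainbow}
Suppose that a hypergraph has edges of size at most $r$ and that its incidence graph has Euler genus at most $g$, where $g\ge2$. Then its vertices can be colored with at most $20r^2\sqrt g$ colors so that no edge contains two vertices of the same color.
\end{lemma}

\begin{lemma}\label{lem:core}
Let $G$ have Euler genus at most $g$, where $g\ge2$. Let $G_0$ be the largest subgraph of $G$ with minimum degree at least $32$, which may be empty. Then $E(G)\setminus E(G_0)$ is $O(\sqrt g)$-colorable.
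\end{lemma}
\begin{proof}
Order $V(G)$ so that $V(G_0)$ comes first and all other vertices have out-degree at most $31$. The arcs to be colored are those with tail outside $G_0$. The vertices outside $G_0$ can be split into $32$ independent sets, so it suffices to color $A^+(X)$ for one such set $X$.

Consider the hypergraph on $V(G)\setminus X$ whose edges are the edges of $G-X$ and the sets $N^+(x)$ for $x\in X$. Its incidence graph is a subgraph of a subdivision of $G$. Let $\kappa$ be a coloring of it with $O(\sqrt g)$ colors given by Lemma \ref{lem:rainbow}. Let $A_i$ be the set of arcs of $A^+(X)$ whose heads have color $i$. We show that $A_i$ is $32$-colorable.

Name two conflicting arcs $e=xa$ and $f=yb$ of $A_i$ as in Lemma \ref{lem:Z}. Since $\kappa(a)=\kappa(b)$, we have $b\notin Z(e)$. Thus $y\in Z(e)$, and so $f$ precedes $e$. As $X$ is independent, $y\in N^+(a)$. Then $a$ follows $y$ and so lies outside $G_0$. Given $e$, there are therefore at most $31$ choices for $y$, and each is the tail of at most one arc of $A_i$. Hence we can color $A_i$ greedily with $32$ colors.
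\end{proof}

\begin{lemma}\label{lem:stability}
Let $G$ have Euler genus at most $g$, where $g\ge2$. Then $\chinj(G)\le3g+O(\sqrt g)$. If $\chinj(G)\ge3g$, then $G$ contains a clique of order at least $H-O(1)$.
\end{lemma}
\begin{proof}
Let the induced subgraph $G_0$ of Lemma \ref{lem:core} have $n$ vertices and $m$ edges. Take a maximal family of disjoint pairs of nonconflicting edges of $G_0$. Let $R$ be the set of edges in these pairs, and let $Q=E(G_0)\setminus R$. Any two edges of $Q$ conflict, which has two consequences. First, the $Q$-neighbors of any vertex form a clique of $G$. Second, a matching in $Q$ contracts to a clique, so $Q$ has a vertex cover $S$ with $|S|\le2H$.

Let $X$ be the set of vertices of $G_0-S$ that meet at most $15$ edges of $R$. Each of them has at least $17$ $Q$-neighbors, all in $S$. All edges within $X$ belong to $R$, so a clique in $X$ has at most $16$ vertices. Thus each vertex of $S$ has at most $16$ $Q$-neighbors in $X$, and so $|X|\le|S|$. Counting the edges of $R$ at the vertices outside $S\cup X$ now gives $n\le4H+|R|/8$.

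Use one color for each pair and one for each edge of $Q$. By Lemma \ref{lem:core} and the inequality $m\le3n+3g$,
\begin{equation}\label{eq:R}
\chinj(G)\le m-|R|/2+O(\sqrt g)\le3g-|R|/8+O(\sqrt g).
\end{equation}
This proves the first claim.

Now suppose that $\chinj(G)\ge3g$. We may assume that $g$ is large. By \eqref{eq:R}, both $|R|$ and $n$ are $O(\sqrt g)$, and $|Q|\ge3g-O(\sqrt g)$. Hence $\Omega(\sqrt g)$ vertices have degree $\Omega(\sqrt g)$ in $Q$. Call a two-edge path $a,u,x$ in $Q$ \emph{open} if $ax\notin Q$. In that case $ax\in R$, so there are at most $n|R|=O(g)$ open paths. We can therefore choose a vertex $a$ of degree $\Omega(\sqrt g)$ in $Q$ that is an end of only $O(\sqrt g)$ open paths.

Let $K$ be the clique formed by $a$ and its $Q$-neighbors, and let $k=|K|=\Omega(\sqrt g)$. Each edge of $Q$ with exactly one end in $K$ gives an open path from $a$. So only $O(\sqrt g)$ edges of $G_0$ have exactly one end in $K$. Consequently, the set $B$ of vertices of $G_0-K$ with at least $k/4$ neighbors in $K$ has size $O(1)$.

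Suppose that an edge $xy\in Q$ has no end in $K\cup B$. Then more than $k/2$ vertices of $K$ are adjacent to neither $x$ nor $y$. They span more than $|R|$ edges, so they span an edge of $Q$. That edge does not conflict with $xy$, a contradiction. It follows that $|Q|\le\binom k2+O(\sqrt g)+|B|n$. Hence $\binom k2\ge3g-O(\sqrt g)$, and $k\ge H-O(1)$.
\end{proof}

We next describe how the colors of a clique are reused. Let $K$ be a clique of order $k$ in $G$, let $K\subseteq W\subseteq V(G)$, and let $\psi$ be an injective coloring of $G[W]$. Let $\tau$ and $D$ be nonnegative integers such that each vertex outside $W$ has at most $\tau$ neighbors in $K$, and $G-W$ is $D$-degenerate. An edge of $K$ is \emph{free} if no other edge has its color under $\psi$. A \emph{reserve} for a vertex $w\in W$ is a set of $\tau+D+1$ free edges that form
\begin{itemize}
\item a star with center $w$, if $w\in K$;
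\item a matching in $K\setminus N(w)$, if $w\notin K$.
\end{itemize}

\begin{lemma}\label{lem:extend}
In this setting, suppose that all edges within a set $K'\subseteq K$ are free, and that
\[|W\setminus K'|\le\frac k{100},\qquad 2\tau+D+1\le\frac k{100},\qquad(2\tau+1)\,\chinj(G-W)\le\frac{k^2}{100}.\]
If all but $\ell$ vertices of $W\setminus K'$ have been given pairwise disjoint reserves, then $\psi$ extends to an injective coloring of $G$ with at most $\ell(D+1)$ new colors.
\end{lemma}
\begin{proof}
Arrange $K'$ in a cyclic order, and assign to each $w\in K'$ its edges to the next $\lfloor(|K'|-1)/2\rfloor\ge k/3$ vertices. No edge is assigned twice. Each given reserve contains at most one of the edges assigned to $w$. So we can choose a reserve for each $w\in K'$ while keeping all reserves disjoint. Together, the reserves contain at most $2k^2/100$ edges.

Fix an injective coloring $\phi$ of $G-W$ with $\chinj(G-W)$ colors. For each color $i$ of $\phi$ in turn, choose a matching $P_i$ of $2\tau+1$ edges within $K'$, avoiding the reserves and the earlier matchings. At each step at least $\binom{|K'|}2-3k^2/100\ge k^2/4$ edges are available. These contain a matching of at least $k/8$ edges, so the choice is possible.

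Give each edge $xy$ of $G-W$ the color under $\psi$ of an edge of $P_{\phi(xy)}$ that does not meet $N(x)\cup N(y)$. At most $2\tau$ edges of the matching are excluded, so such an edge exists.

It remains to color the edges $xw$ with $x\notin W$ and $w\in W$. Process the vertices $x$ in an order in which each has at most $D$ earlier neighbors in $G-W$. We require $xw$ to differ in color from $yw$ for each such neighbor $y$. If $w$ has no reserve, we use $D+1$ new colors that are private to $w$. Otherwise, we use the color of an edge in the reserve of $w$ that has no endpoint in $N(x)\setminus\{w\}$. At most $\tau+D$ edges of the reserve are excluded, so this is possible.

A new color forms an induced star, and so does the color of an edge in a star reserve. The color class of an edge $uv$ in a matching reserve or in some $P_i$ consists of $uv$ and an induced star forest that has no vertex adjacent to $u$ or $v$. All other color classes of $\psi$ are unchanged. Hence the coloring is injective.
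\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
The clique $K_H$ gives the lower bound. For the other claims, we may assume that $g$ is large. Indeed, Lemma \ref{lem:stability} bounds $J(g)$ for bounded $g$, and the condition $H(g+C)=H(g)$ fails for bounded $g$ once $C$ is large.

Let $G$ have Euler genus at most $g$, and assume that $\chinj(G)\ge\binom H2$. Since $(H-2)(H-3)>6g$, we have $\binom H2>3g$. So by Lemma \ref{lem:stability}, a maximum clique $K$ has order $k$ with $H-O(1)\le k\le H$. We may assume that $V(G)\ne K$. Let
\[\sigma=3g-\tfrac12(k-3)(k-4)=O(H).\]
For $S\subseteq V(G)\setminus K$, let $m(S)$ count the edges with both ends in $S$ or with one end in each of $S$ and $K$. The edge bound for $G[K\cup S]$ gives
\begin{equation}\label{eq:sigma}
m(S)\le3|S|+\sigma.
\end{equation}
Note that if every vertex set $S$ of a graph spans at most $3|S|+z$ edges, then the graph has degeneracy at most $6+\sqrt{2z}$. In particular, $G-K$ is $O(\sqrt H)$-degenerate.

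By additivity, $G-K$ has Euler genus at most $\sigma/3$. Lemma \ref{lem:stability} thus gives $\chinj(G-K)\le c_0H$ for an absolute constant $c_0\ge1$. Put $\varepsilon=1/(1000c_0)$. We will apply Lemma \ref{lem:extend} with $\tau\le\varepsilon H$, $D=O(\sqrt H)$, and $|W\setminus K'|=O(1)$, so its three inequalities will hold for large $g$.

We need more notation when $k=H$. Let $b_0\notin K$ have as many neighbors in $K$ as possible, and put
\[j=|K\setminus N(b_0)|,\qquad s=H-\sigma=3+\tfrac12(H-2)(H-3)-3g.\]
Then $s>3$, and $s>3C$ if $H(g+C)=H$. Applying \eqref{eq:sigma} to $S\cup\{b_0\}$ shows that
\begin{equation}\label{eq:j}
m(S)\le3|S|+j\qquad\text{for all }S\subseteq V(G)\setminus(K\cup\{b_0\}).
\end{equation}
Applying \eqref{eq:sigma} to sets of one and two vertices shows that $j\ge s-3$, and that any two vertices outside $K$ have at least $s-6$ common non-neighbors in $K$. Let $j_0$ be a constant that is large in terms of $\varepsilon$.

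\medskip\noindent
\textbf{Case 1:} $k<H$, or $k=H$ and $j<j_0$.

Let $\tau=\lfloor\varepsilon H\rfloor$, let $B$ be the set of vertices outside $K$ with more than $\tau$ neighbors in $K$, and let $W=K\cup B$. By \eqref{eq:sigma}, $|B|=O(1)$. Take a proper vertex coloring of $G[W]$ with $\chi=\chi(G[W])$ classes. Let $K'$ be the set of vertices of $K$ that are alone in their classes, so that $|W\setminus K'|\le2|B|$.

Color each edge of $G[W]$ that meets $K'$ with the unordered pair of classes of its endpoints. Give each of the $O(1)$ other edges a color of its own. Every color class is an induced star, and the edges within $K'$ are free. Lemma \ref{lem:extend}, with no reserves given, yields
\[\chinj(G)\le\binom\chi2+O(D+1),\]
where $D$ is the degeneracy of $G-W$.

If $k<H$, then $\chi\le H-1$ by Dirac's theorem. So $\chinj(G)\le\binom{H-1}2+O(\sqrt H)<\binom H2$, contrary to our assumption. If $k=H$, then $b_0\in B$, and \eqref{eq:j} gives $D=O(1)$. So $\chinj(G)\le\binom H2+O(1)$. Since $j\ge s-3$, this last situation does not arise when $H(g+C)=H$ and $C$ is large.

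\medskip\noindent
\textbf{Case 2:} $k=H$ and $j\ge j_0$.

Let $\tau=\lfloor\varepsilon j\rfloor$. Let $B$ consist of $b_0$ and all vertices outside $K$ with more than $\tau$ neighbors in $K$, and let $W=K\cup B$. By \eqref{eq:j}, we have $|B|\le\beta:=1+2/\varepsilon$, and $G-W$ has degeneracy $D\le6+\sqrt{2j}$. As $j_0$ is large, $\tau+D+1\le j/4$.

Give the edges of $K$ distinct colors. Every $b\in B$ has at least $j$ non-neighbors in $K$, so we can choose distinct vertices $v_b\in K\setminus N(b)$ for $b\in B$. Let $T=\{v_b:b\in B\}$. For each $b\in B$ and each neighbor $a\in K\setminus T$ of $b$, give $ba$ the color of $v_ba$.

At most $2\beta^2$ edges of $G[W]$ remain. Each has the form $bb'$ or $bv_{b'}$ for distinct $b,b'\in B$. If $s<4\beta^2+\beta+6$, we give each of them a new color. Otherwise, we choose for each of them two common non-neighbors $u,u'\in K\setminus T$ of $b$ and $b'$, with all chosen vertices distinct. We then give an edge $bb'$ the color of $uu'$, and an edge $bv_{b'}$ the color of $v_{b'}u$. Since $b'u$ is not an edge, no color is used more than twice, and each color used twice forms an induced matching or an induced path. Thus we have an injective coloring of $G[W]$.

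Let $K'$ be obtained from $K$ by deleting $T$ and the chosen vertices. Then $|W\setminus K'|\le2\beta+4\beta^2$, and all edges within $K'$ are free. As $j_0$ is large, each set $K'\setminus N(b)$ has at least $3j/4$ vertices. We now find disjoint reserves for all vertices of $W\setminus K'$.
\begin{itemize}
\item For $v_b\in T$, we use edges from $v_b$ to $K'\setminus N(b)$, which are free.
\item For a chosen vertex $u$, we use edges from $u$ to $K'$, which are free.
\item For each $b\in B$ in turn, we take a maximal matching in $K'\setminus N(b)$ that avoids the fewer than $\beta$ matchings used so far. It leaves at most $\beta+1$ vertices of $K'\setminus N(b)$ uncovered, so it has at least $j/4$ edges. We keep $\tau+D+1$ of them.
\end{itemize}
By Lemma \ref{lem:extend} with $\ell=0$, the coloring extends to $G$ with no new colors. Hence $\chinj(G)\le\binom H2+2\beta^2$, and $\chinj(G)\le\binom H2$ if $s\ge4\beta^2+\beta+6$. The latter condition holds when $H(g+C)=H$ and $C$ is large.
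\end{proof}

We finish by showing that the additive constant cannot be dropped.

\begin{proposition}\label{prop:excess}
There are infinitely many $g$ with $J(g)>\binom{H(g)}2$.
\end{proposition}
\begin{proof}
Let $n\ge17$ satisfy $n\equiv5\pmod{12}$. The graph obtained from $K_n$ by deleting an edge $uv$ triangulates an orientable surface \cite{Ringel}. This surface has Euler genus $g=((n-3)(n-4)-2)/6$, so $H(g)=n-1$. Attach a pendant edge at $u$, which does not change the genus. Each edge of the clique $K_n-u$ contains a neighbor of $u$, and so it conflicts with the pendant edge. Thus the graph needs at least $\binom{n-1}2+1$ colors.
\end{proof}

\section{Conclusion}

Theorem \ref{thm:deg} determines $I(d,\Delta)$ up to a constant factor, but our constants are far apart, and we have not tried to optimize them. The simplest setting in which to look for an asymptotic formula is that of fixed degeneracy.

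\begin{question}
For fixed $d\ge2$, does $I(d,\Delta)/\log\Delta$ converge as $\Delta\to\infty$? If so, what is the limit?
\end{question}

For surfaces, Theorem \ref{thm:gen} leaves $J(g)$ undetermined only for the boundedly many values of $g$ just before each jump of the Heawood number. This includes all small $g$. In the plane, for instance, the known bounds are $18\le J(0)\le30$ \cite{Axenovich}.

\begin{question}
What is $\limsup_{g\to\infty}\bigl(J(g)-\binom{H(g)}2\bigr)$?
\end{question}

By Theorem \ref{thm:gen} and Proposition \ref{prop:excess}, the answer is a positive integer.

\begin{thebibliography}{99}

\bibitem{AH}
M.~O. Albertson and J.~P. Hutchinson, The three excluded cases of Dirac's map-color theorem, \emph{Ann. New York Acad. Sci.} 319 (1979), 7--17.

\bibitem{Axenovich}
M.~Axenovich, P.~D\"orr, J.~Rollin, and T.~Ueckerdt, Induced and weak induced arboricities, \emph{Discrete Math.} 342 (2019), 511--519.

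\bibitem{BCX}
P.~Bradshaw, A.~Clow, and J.~Xu, Injective edge colorings of degenerate graphs and the oriented chromatic number, arXiv:2308.15654, 2023.

\bibitem{Cardoso}
D.~M. Cardoso, J.~O. Cerdeira, J.~P. Cruz, and C.~Dominic, Injective edge coloring of graphs, \emph{Filomat} 33 (2019), 6411--6423.

\bibitem{Clow}
A.~Clow, On oriented colourings of graphs on surfaces, arXiv:2409.13076, 2024.

\bibitem{Dirac}
G.~A. Dirac, Map-colour theorems, \emph{Canad. J. Math.} 4 (1952), 480--490.

\bibitem{LLL}
P.~Erd\H{o}s and L.~Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{FKR}
B.~Ferdjallah, S.~Kerdjoudj, and A.~Raspaud, Injective edge-coloring of sparse graphs, arXiv:1907.09838, 2019.

\bibitem{HMST}
Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, and I.~Tomon, Disjoint pairs in set systems and combinatorics of low rank matrices, arXiv:2411.13510, 2024.

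\bibitem{KRX}
A.~Kostochka, A.~Raspaud, and J.~Xu, Injective edge-coloring of graphs with given maximum degree, \emph{European J. Combin.} 96 (2021), 103355.

\bibitem{MSY}
Z.~Miao, Y.~Song, and G.~Yu, Note on injective edge-coloring of graphs, \emph{Discrete Appl. Math.} 310 (2022), 65--74.

\bibitem{MT}
B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{Ringel}
G.~Ringel, \emph{Map Color Theorem}, Springer, 1974.

\bibitem{TW}
L.~Tian and R.~Wang, Injective edge coloring of graphs with bounded maximum degree, arXiv:2610.04891, 2026.

\end{thebibliography}

\end{document}
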